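\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\from}{\colon}
\renewcommand{\phi}{\varphi}
\renewcommand{\models}{\vDash}
\newcommand{\ZFA}{\mathsf{ZFA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\WF}{\mathrm{WF}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\SSy}{SSy}
\DeclareMathOperator{\rk}{rk}
\DeclarePairedDelimiter{\set}{\{}{\}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem*{unnmdthm}{Theorem}
\newtheorem{pr}[defin]{Proposition}
\newtheorem{co}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem*{notation}{Notation}
\newtheorem{rem}[defin]{Remark}
\newtheorem{fact}[defin]{Fact}
\newtheorem{eg}[defin]{Example}

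\title{On the Isomorphism Types\\ of Double-Membership Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We classify the double-membership graphs of countable models of Anti-Foundation up to isomorphism. More generally, for arbitrary models and every infinite ordinal $\alpha$, two such graphs agree on infinitary sentences of quantifier rank $\alpha$ exactly when the models satisfy the same consistency statements and their standard systems contain the same sets of rank below $\alpha$. The case $\alpha=\omega$ is a theorem of Adam-Day, Howe and Mennuni. We deduce that a countable model is determined by its graph if and only if its ordinals are well-founded, and that isomorphism of these graphs is not Borel complete.
\end{abstract}

\noindent We determine how much of a model of non-well-founded set theory can be recovered from the relation $x\in y\in x$.

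Let $\ZFA$ be $\ZFC$ with Anti-Foundation~\cite{fortihonsell,aczel} in place of Foundation. The \emph{double-membership graph} $M_1$ of $M\models\ZFA$ has the elements of $M$ as vertices, two of them being adjacent when each belongs to the other. Adam-Day and Cameron~\cite{adc} showed that these graphs are not $\aleph_0$-categorical. Adam-Day, Howe and Mennuni~\cite{ahm} classified them up to elementary equivalence: $M_1\equiv N_1$ if and only if $M$ and $N$ satisfy the same consistency statements. They also showed that every elementary equivalence class contains continuum-many countable double-membership graphs. This leaves the problem of telling these apart.

The missing invariant turns out to be the \emph{standard system} $\SSy(M)$, in the general sense of Friedman~\cite{friedman}: the family of all traces of sets of $M$ on the truly well-founded part of $M$. If $M$ has non-standard natural numbers this is the familiar Scott set, while for $\omega$-models it has elements of higher rank. Write $\equiv_\alpha$ for agreement on $L_{\infty\omega}$-sentences of quantifier rank at most $\alpha$. Our main result says that quantifier rank in the graph corresponds exactly to set-theoretic rank in the standard system.

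\begin{unnmdthm}[Theorem~\ref{thm:main} and Corollary~\ref{co:iso}]
Let $M,N\models\ZFA$ and let $\alpha$ be an infinite ordinal. Then $M_1\equiv_\alpha N_1$ if and only if $M$ and $N$ satisfy the same consistency statements and
\[\SSy(M)\cap V_\alpha=\SSy(N)\cap V_\alpha.\]
In particular, two countable models have isomorphic double-membership graphs if and only if they satisfy the same consistency statements and have the same standard system.
\end{unnmdthm}
\noindent Every standard system includes $V_\omega$, so the theorem of~\cite{ahm} is the case $\alpha=\omega$. We give two applications.

\begin{unnmdthm}[Theorem~\ref{thm:reconstruct}]
A countable model of $\ZFA$ with well-founded ordinals is determined up to isomorphism by its double-membership graph. Every other countable model shares its graph with continuum-many pairwise non-isomorphic countable elementary extensions.
\end{unnmdthm}

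\begin{unnmdthm}[Theorem~\ref{thm:borel}]
Equality of countable sets of reals is Borel reducible to isomorphism of double-membership graphs, but equality of countable sets of countable sets of reals is not.
\end{unnmdthm}
\noindent By contrast, isomorphism of countable models of $\ZFC$ is Borel complete~\cite{ccd}.

The closest precedent for the classification comes from arithmetic. The additive reduct of a countable non-standard model of $\mathsf{PA}$ is recursively saturated~\cite{lipshitznadel}, and is classified by the standard system (see~\cite[Chapter~15]{kaye}). In set theory, Hamkins and Kikuchi~\cite{hamkinskikuchi} showed that all countable models of $\ZFC$ have isomorphic inclusion relations, and Freire and Hamkins~\cite{freirehamkins} that mutually interpretable well-founded models are isomorphic. Back-and-forth arguments driven by overspill, as in our Lemmas~\ref{lemma:saturation} and~\ref{lemma:top}, go back to~\cite{friedman}. Compare also Nadel's bound on Scott ranks~\cite{nadel}, and Enayat's isomorphism criterion for models with a common well-founded part~\cite[Lemma~3.1]{enayat}. To obtain the correspondence at every level we must also compare models whose well-founded parts differ, and pass between sets and graphs with no loss of rank.

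Section~\ref{sec:setup} fixes the notation, and Section~\ref{sec:pointed} reduces the problem to one about the graphs which are sets of a model. In Section~\ref{sec:recover} we read the standard system off $M_1$, and in Section~\ref{sec:main} we complete the proof of the main theorem. Section~\ref{sec:countable} shows that the classification is sharp and contains the first application. The second is in Section~\ref{sec:borel}.

\section{Set-Up}\label{sec:setup}

As in~\cite{ahm}, we argue in $\ZFC+\Con(\ZFC)$. We use Anti-Foundation in the following form: every \emph{flat system} of equations $x=S_x$, where $x$ ranges over a set of indeterminates and each $S_x$ is a set of indeterminates and sets, has a unique solution. Uniqueness plays no role before Section~\ref{sec:countable}. Ordinals, the sets $V_\xi$, their union $\WF$, and the rank function $\rk$ on $\WF$ are defined in $\ZFA$ as usual.

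\begin{notation}
The letters $M$ and $N$ denote models of $\ZFA$. A \emph{digraph} is a non-empty set with a binary relation. It is a \emph{graph} if the relation is symmetric; loops are allowed. A \emph{pointed graph} is a graph with a distinguished vertex. An \emph{$M$-set} is a subset of $M$ of the form $\set{y\mid M\models y\in x}$. A (di)graph \emph{in $M$} is an element of $M$ which $M$ believes to be a (di)graph; we also regard it as a structure in the metatheory. Notions are meant in the sense of the metatheory unless we say otherwise or use a superscript $M$.
\end{notation}

\begin{defin}
Let $D(x,y)$ be the formula $x\in y\land y\in x$. The \emph{double-membership graph}, or \emph{D-graph}, of $M$ is $M_1\coloneqq(M,D)$. A \emph{consistency statement} is a sentence $\Con(\phi)$, where $\phi$ is a first-order sentence of the metatheory. Let $\Gamma(M)$ be the set of consistency statements true in $M$.
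\end{defin}

\begin{fact}[{\cite[Theorem~4.14]{ahm}}]\label{fact:ahm}
$M_1\equiv N_1$ if and only if $\Gamma(M)=\Gamma(N)$.
\end{fact}

For digraphs $A,B$ and finite tuples $\bar a,\bar b$ of the same length, $(A,\bar a)\equiv_\alpha(B,\bar b)$ means that the tuples satisfy the same $L_{\infty\omega}$-formulas of quantifier rank at most $\alpha$. We write $\equiv_\infty$ if this holds for all $\alpha$. The following classical facts will be used freely; see~\cite[Chapter~VII]{barwise}.

\begin{fact}
Let $\alpha>0$. Then $(A,\bar a)\equiv_\alpha(B,\bar b)$ if and only if for all $\beta<\alpha$ and $c\in A$ there is $d\in B$ with $(A,\bar ac)\equiv_\beta(B,\bar bd)$, and vice versa. For limit $\alpha$, this holds if and only if $(A,\bar a)\equiv_\beta(B,\bar b)$ for all $\beta<\alpha$. For finite $n$, each $\equiv_n$-class is defined by a first-order formula, so $\equiv_\omega$ is elementary equivalence. On countable structures, $\equiv_\infty$ is isomorphism.
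\end{fact}

\begin{defin}
An element $x\in M$ is \emph{standard} iff there is no infinite descending $\in^M$-chain starting from $x$. The \emph{standard part} $\St(M)$ is the set of standard elements, which we identify with its transitive collapse. The \emph{height} $o(M)$ is the set of ordinals in $\St(M)$. The model $M$ is \emph{standard} iff all its ordinals are standard, and is an \emph{$\omega$-model} iff $o(M)>\omega$.
\end{defin}

\begin{fact}\label{fact:standard}\leavevmode
\begin{enumerate}
\item If all elements of $x\in M$ are standard, then so is $x$. In particular, $o(M)$ is a limit ordinal, and $M$ has no least non-standard ordinal.
\item An element is standard if and only if it lies in $V_\xi^M$ for some $\xi<o(M)$. For such $\xi$ we have $V_\xi^M=\St(M)\cap V_\xi$.
\item (Overspill) If $M$ is non-standard, then a formula with parameters which holds of all standard ordinals holds of some non-standard ordinal.
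\end{enumerate}
\end{fact}
\begin{proof}
Part~1 is immediate. By part~1 and $\in$-induction, each standard $x$ lies in $\WF^M$, and $\rk^M(x)$ is standard and equal to $\rk(x)$. Conversely, $\rk^M$ decreases along $\in^M$, so elements of standard rank are standard. If part~3 failed, the least counterexample to the formula would be the least non-standard ordinal.
\end{proof}

\begin{defin}
For $x\in M$, let $x^\circ\coloneqq\set{y\in\St(M)\mid M\models y\in x}$. The \emph{standard system} of $M$ is $\SSy(M)\coloneqq\set{x^\circ\mid x\in M}$.
\end{defin}

\begin{lemma}\label{lemma:ssy}
The set $\SSy(M)$ is a transitive subset of $V_{o(M)+1}$, and $\SSy(M)\cap V_{o(M)}=\St(M)$. If $M$ is standard then $\SSy(M)=\St(M)$, and otherwise $o(M)\in\SSy(M)$. Consequently:
\begin{enumerate}
\item an ordinal $\beta$ lies in $\SSy(M)$ if and only if $\beta<o(M)$, or $\beta=o(M)$ and $M$ is non-standard;
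\item if $\beta\notin\SSy(M)$, then $\SSy(M)\subseteq V_\beta$;
\item $\SSy(M)$ determines $o(M)$, $\St(M)$, and whether $M$ is standard.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $x^\circ$ is a subset of $\St(M)\subseteq V_{o(M)}$, and $x^\circ=x$ for standard $x$. If $x^\circ\subseteq V_\xi$ with $\xi<o(M)$, then $x^\circ=(x\cap V_\xi)^M$ is standard. If $M$ is standard, then every $x^\circ=(x\cap\WF)^M$ is standard. If $\delta$ is a non-standard ordinal, then $\delta^\circ=o(M)$. The consequences follow, the last because $o(M)$ is a limit ordinal.
\end{proof}

\section{Pointed Graphs}\label{sec:pointed}

This section adapts to transfinite games the strategy by which Fact~\ref{fact:ahm} is proved in~\cite{ahm}.

\begin{defin}
A non-empty $M$-set is \emph{closed} iff it contains all $D$-neighbours of its points. We view closed sets as induced subgraphs of $M_1$, and hence as graphs in $M$.
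\end{defin}

Every point lies in a closed set. Indeed, the neighbours of a set are among its elements, so one may close a singleton under $D$ inside $M$. The next lemma is essentially~\cite[Proposition~2.3]{ahm}.

\begin{lemma}\label{lemma:embed}
If $G$ is a graph in $M$ and $U$ is an $M$-set, then $G$ is isomorphic to a closed set disjoint from $U$.
\end{lemma}
\begin{proof}
Work in $M$, and let $R$ be the edge relation of $G$. We may assume that the vertices of $G$ are ordinals outside $\bigcup U$. Solving a flat system gives sets $a_i=\set{i}\cup\set{a_j\mid R(i,j)}$ for $i\in G$. If $R(i,j)$, then $a_i\in a_j\in a_i$. Hence $i$ is the only well-founded element of $a_i$, and $i\mapsto a_i$ is injective. If $b\in a_i\in b$, then $b$ is not well-founded, so $b=a_j$ for some $j$ with $R(i,j)$. Finally $a_i\notin U$, since $i\notin\bigcup U$.
\end{proof}

\begin{pr}\label{pr:game}
Suppose that, for every $\beta<\alpha$, each pointed graph in $M$ is $\equiv_\beta$-equivalent to a pointed graph in $N$, and vice versa. Then $M_1\equiv_\alpha N_1$.
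\end{pr}
\begin{proof}
We show by induction on $\beta\le\alpha$ that, for closed $U\subseteq M$ and $U'\subseteq N$,
\[(U,\bar a)\equiv_\beta(U',\bar b)\implies(M_1,\bar a)\equiv_\beta(N_1,\bar b).\]
The proposition follows by taking $U=U'=\set\emptyset$ and empty tuples.

The case $\beta=0$ is clear. Let $\gamma<\beta$ and $c\in M$; points of $N$ are treated symmetrically. If $c\in U$, there is $d\in U'$ with $(U,\bar ac)\equiv_\gamma(U',\bar bd)$, and the inductive hypothesis applies. Otherwise, remove $U$ from a closed set containing $c$. As $D$ is symmetric, the result $G$ is closed. By assumption and Lemma~\ref{lemma:embed}, there are a closed $H\subseteq N$ disjoint from $U'$ and $d\in H$ with $(G,c)\equiv_\gamma(H,d)$. No edge joins $U$ to $G$, or $U'$ to $H$. Going back and forth in the two parts separately gives $(U\cup G,\bar ac)\equiv_\gamma(U'\cup H,\bar bd)$, and the inductive hypothesis applies again.
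\end{proof}

\section{Recovering the Standard System}\label{sec:recover}

We first define a directed relation in D-graphs. Following~\cite{ahm}, an \emph{$n$-flower} is a vertex with no loop and exactly $n$ neighbours.

\begin{defin}
Let $E(y,x)$ be the first-order formula saying that $y$ and $x$ have loops, and that there are a $2$-flower $u$ and a $3$-flower $v$ with $D(y,u)\land D(u,v)\land D(v,x)$. Let $M_E$ be the digraph which $E$ defines in $M_1$.
\end{defin}

In any digraph, we call $y$ a \emph{predecessor} of $x$ if the relation holds of $(y,x)$.

\begin{lemma}\label{lemma:digraph}\leavevmode
\begin{enumerate}
\item Every digraph in $M$ is isomorphic to a substructure of $M_E$ which is closed under predecessors.
\item Every point of $M_E$ lies in a substructure which is closed under predecessors and is a digraph in $M$.
\item If $\alpha$ is infinite and $M_1\equiv_\alpha N_1$, then $M_E\equiv_\alpha N_E$.
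\end{enumerate}
\end{lemma}
\begin{proof}
Given a digraph in $M$, build a graph in $M$ as follows. Replace each arc $e=(y,x)$ by three new vertices $u_e,v_e,w_e$ and the four edges $yu_e$, $u_ev_e$, $v_ex$, $v_ew_e$. Then put a loop on each original vertex. The $2$-flowers are the $u_e$ and the $3$-flowers are the $v_e$, so $E$ defines the original relation. By Lemma~\ref{lemma:embed} this graph has a closed copy in $M_1$. If $x$ lies in a closed set, then $E(y,x)$ holds in $M_1$ exactly when $y$ lies in that set and $E(y,x)$ holds there. This proves parts~1 and~2.

If $E$ has quantifier rank $k$, then substituting it into a formula of quantifier rank at most $\alpha$ gives one of quantifier rank at most $k+\alpha=\alpha$. This proves part~3.
\end{proof}

A point $x$ of a digraph is \emph{well-founded} if no infinite chain of predecessors starts from it. Such points have a \emph{collapse} $\pi(x)\coloneqq\set{\pi(y)\mid y\text{ a predecessor of }x}$. Describing $\pi(x)$ costs one quantifier more than we can afford, so we use a truncated version.

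\begin{defin}
For $x$ any point of a digraph and $\beta$ infinite, define $\pi_\beta(x)$ by
\begin{align*}
\pi_\lambda(x)&\coloneqq\set{\pi(y)\mid y\text{ a well-founded predecessor of }x}\cap V_\lambda\quad\text{for limit }\lambda,\\
\pi_{\beta+1}(x)&\coloneqq\set{\pi_\beta(y)\mid y\text{ a predecessor of }x}.
\end{align*}
\end{defin}

Passing to a substructure closed under predecessors changes neither $\pi$ nor $\pi_\beta$.

\begin{lemma}\label{lemma:collapse}
Let $A,B$ be digraphs, $x\in A$, $x'\in B$, and let $\beta$ be infinite.
\begin{enumerate}
\item For every set $s$, some formula $\theta_s(x)$ of quantifier rank at most $\rk(s)+1$ expresses, in all digraphs, that $x$ is well-founded and $\pi(x)=s$.
\item If $x$ is well-founded and $\pi(x)\subseteq V_\beta$, then $\pi_\beta(x)=\pi(x)$.
\item If $(A,x)\equiv_\beta(B,x')$, then $\pi_\beta(x)=\pi_\beta(x')$.
\end{enumerate}
\end{lemma}
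\begin{proof}
Writing $E$ for the relation symbol, define $\theta_s(x)$ recursively as
\[\bigwedge_{r\in s}\exists y\,\bigl(E(y,x)\land\theta_r(y)\bigr)\land\forall y\,\Bigl(E(y,x)\to\bigvee_{r\in s}\theta_r(y)\Bigr).\]
Part~2 is an immediate induction on $\beta$. Part~3 is also proved by induction. If $\beta$ is a limit and $r\in V_\beta$, then $r\in\pi_\beta(x)$ is expressed by $\exists y\,(E(y,x)\land\theta_r(y))$, of quantifier rank below $\beta$. If $\beta=\gamma+1$, then each predecessor of $x$ is $\equiv_\gamma$-equivalent to a predecessor of $x'$, and vice versa.
\end{proof}

\begin{lemma}\label{lemma:absolute}
Let $A$ be a digraph in $M$, and $x\in A$.
\begin{enumerate}
\item The point $x$ is well-founded if and only if $M$ believes that it is and $\pi^M(x)$ is standard. In this case $\pi(x)=\pi^M(x)$.
\item If $\omega\le\beta\le o(M)$, then $\pi_\beta(x)\in\SSy(M)$.
\end{enumerate}
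\end{lemma}
\begin{proof}
If $\pi^M(x)$ is defined, then $\pi^M$ sends chains of predecessors starting from $x$ to descending $\in^M$-chains. This gives one direction of part~1. For the other, argue by induction on the well-founded points. If the conclusion holds for all predecessors of $x$, then $M$ believes $x$ to be well-founded, and the elements of $\pi^M(x)$ are the standard sets $\pi(y)$ for $y$ a predecessor of $x$. Now use Fact~\ref{fact:standard}(1).

For $\omega\le\beta<o(M)$, induction on $\beta$ shows that $\pi_\beta^M(x)$ is standard and equal to $\pi_\beta(x)$ for all $x$. At limits use part~1 and Fact~\ref{fact:standard}(2), and at successors use Fact~\ref{fact:standard}(1). For $\beta=o(M)$, part~1 gives $\pi_\beta(x)=w^\circ$, where $w$ is the set of collapses of well-founded predecessors of $x$ as computed in $M$.
\end{proof}

\begin{pr}\label{pr:recover}
If $\alpha$ is infinite and $M_1\equiv_\alpha N_1$, then $\SSy(M)\cap V_\alpha=\SSy(N)\cap V_\alpha$.
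\end{pr}
\begin{proof}
Let $s\in\SSy(M)$ have rank $\beta<\alpha$, so that $\beta\le o(M)$. By symmetry it suffices to show $s\in\SSy(N)$, and we may assume that $\beta$ is infinite. By Lemma~\ref{lemma:digraph}(3), $M_E\equiv_\alpha N_E$.

First, $\beta\le o(N)$. Otherwise $\eta\coloneqq o(N)$ is a standard ordinal of $M$. Applying Lemma~\ref{lemma:digraph}(1) to $(\eta+1,\in)$ gives $M_E\models\exists x\,\theta_\eta(x)$. This sentence has quantifier rank at most $\eta+2\le\alpha$, so it holds in $N_E$. By Lemmas~\ref{lemma:digraph}(2) and~\ref{lemma:absolute}(1) we get $\eta\in\St(N)$, which is absurd.

Write $s=z^\circ$ with $z\in\WF^M$, taking $z=s$ if $\beta<o(M)$. Consider a digraph $(V_\delta,\in)^M$ containing $z$. Its well-founded points are its standard elements, and $\pi$ is the identity on them. So $\pi_\beta(z)=s$: by Lemma~\ref{lemma:collapse}(2) if $\beta<o(M)$, and by definition if $\beta=o(M)$. By Lemma~\ref{lemma:digraph}(1) there is $x\in M_E$ with $\pi_\beta(x)=s$. Choose $x'$ with $(M_E,x)\equiv_\beta(N_E,x')$. Then $s=\pi_\beta(x')$ by Lemma~\ref{lemma:collapse}(3), and this lies in $\SSy(N)$ by Lemmas~\ref{lemma:digraph}(2) and~\ref{lemma:absolute}(2).
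\end{proof}

\section{Infinitary Equivalence}\label{sec:main}

For the converse we must transfer pointed graphs from $M$ to $N$, up to $\equiv_\beta$, using only sets of rank at most $\beta$. If $\beta=o(N)$ we will transfer the type of the graph, and realise it by overspill. If $\beta<o(N)$ we will transfer a small subgraph.

\begin{defin}
For a finite tuple $\bar a$ in a graph $G$, let $t_0(G,\bar a)$ be a natural number coding its atomic type in a fixed recursive way, and let
\begin{align*}
t_{\gamma+1}(G,\bar a)&\coloneqq\set{t_\gamma(G,\bar ac)\mid c\in G},\\
t_\lambda(G,\bar a)&\coloneqq\set{(\gamma,t_\gamma(G,\bar a))\mid\gamma<\lambda}\quad\text{for limit }\lambda.
\end{align*}
\end{defin}

By induction, tuples of the same length have the same $t_\gamma$ exactly when they are $\equiv_\gamma$-equivalent. For finite $\gamma$ there are finitely many values of $t_\gamma$ on tuples of each length, and they lie in $V_\omega$. It follows that $t_\gamma(G,\bar a)\subseteq V_\gamma$ for all infinite $\gamma$.

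\begin{lemma}\label{lemma:types}
Let $G$ be a graph in $M$. If $\gamma<o(M)$, then $t_\gamma^M(G,\bar a)$ is standard and equal to $t_\gamma(G,\bar a)$. If $\gamma\in\SSy(M)$, then $t_\gamma(G,\bar a)\in\SSy(M)$.
\end{lemma}
\begin{proof}
The first statement follows by induction on $\gamma$ from Fact~\ref{fact:standard}(1). For the second, it remains to consider $\gamma=o(M)$ with $M$ non-standard. Take a non-standard ordinal $\delta$, and form $x\coloneqq\set{(\xi,t_\xi(G,\bar a))\mid\xi<\delta}$ in $M$. A pair in $x$ is standard exactly when its first coordinate is, so $x^\circ=t_\gamma(G,\bar a)$.
\end{proof}

\begin{lemma}\label{lemma:saturation}
Let $N$ be non-standard of height $\eta$, and let $G$ be any graph, with $t_\eta(G,\bar a)\in\SSy(N)$. Let $\mathcal C$ be a class, definable in $N$ with parameters, of pairs $(H,\bar b)$ consisting of a graph and a tuple of the same length as $\bar a$. If for each $\gamma<\eta$ some member of $\mathcal C$ is $\equiv_\gamma$-equivalent to $(G,\bar a)$, then some member is $\equiv_\eta$-equivalent to $(G,\bar a)$.
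\end{lemma}
\begin{proof}
Let $t_\eta(G,\bar a)=x^\circ$ with $x\in N$. By Lemma~\ref{lemma:types}, for every standard $\xi$,
\[N\models\exists(H,\bar b)\in\mathcal C\;\forall\gamma\le\xi\;(\gamma,t_\gamma(H,\bar b))\in x.\]
By overspill there is a witness $(H,\bar b)$ for some non-standard $\xi$. For each $\gamma<\eta$ the pair $(\gamma,t_\gamma(H,\bar b))$ is standard, hence lies in $x^\circ$. So $t_\gamma(H,\bar b)=t_\gamma(G,\bar a)$ for all $\gamma<\eta$.
\end{proof}

\begin{lemma}\label{lemma:top}
Let $M,N$ be non-standard of height $\eta$, with $\SSy(M)=\SSy(N)$. Let $G$ be a graph in $M$, and $H$ a graph in $N$. If $(G,\bar a)\equiv_\eta(H,\bar b)$, then $(G,\bar a)\equiv_\infty(H,\bar b)$.
\end{lemma}
\begin{proof}
It suffices to check that $\equiv_\eta$ has the back-and-forth property between $G$ and $H$. Given $c\in G$, we have $t_\eta(G,\bar ac)\in\SSy(N)$ by Lemma~\ref{lemma:types}. Lemma~\ref{lemma:saturation}, applied to $\mathcal C=\set{(H,\bar bd)\mid d\in H}$, gives $d$ with $(G,\bar ac)\equiv_\eta(H,\bar bd)$. The other direction is symmetrical.
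\end{proof}

To code a relation without raising its rank we use the Quine--Rosser pair. Let $\sigma(z)\coloneqq z+1$ for $z\in\omega$ and $\sigma(z)\coloneqq z$ otherwise, and put
\[\langle u,v\rangle\coloneqq\set{\sigma[r]\mid r\in u}\cup\set{\sigma[r]\cup\set0\mid r\in v}.\]
This operation is injective, because $\sigma$ is injective and omits $0$. Each $V_\gamma$ with $\gamma$ infinite is closed under $r\mapsto\sigma[r]$ and $r\mapsto\sigma[r]\cup\set0$, and so each $V_\beta$ with $\beta$ infinite is closed under $\langle\cdot,\cdot\rangle$. Every model computes the pair of two standard elements correctly.

\begin{lemma}\label{lemma:ls}
Let $\beta\in\SSy(M)$ be an infinite ordinal, and $(G,a)$ a pointed graph in $M$. There are subsets $B,C$ of $V_\beta$, both in $\SSy(M)$, and $b\in B$ such that $H\coloneqq(B,\set{(u,v)\in B^2\mid\langle u,v\rangle\in C})$ is a graph and $(G,a)\equiv_\beta(H,b)$.
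\end{lemma}
\begin{proof}
Let $\delta\coloneqq\beta$ if $\beta<o(M)$, and let $\delta$ be a non-standard ordinal if $\beta=o(M)$.

Work in $M$. For $n\in\omega$, $\gamma<\delta$ and $s\in V_\delta$, choose $f_{n,\gamma,s}\from G^n\to G$ sending each $\bar c$ to some $d$ with $t_\gamma(G,\bar cd)=s$, whenever there is one. Expand $G$ by these functions and a constant for $a$. Use the triple $(n,\gamma,s)$ as the symbol for $f_{n,\gamma,s}$, use $0$ as the constant symbol, and code terms as finite sequences of symbols.

In the metatheory, let $G'$ be the induced subgraph on the values of those closed terms which lie in $\St(M)$. It contains $a$. It is closed under $f_{n,\gamma,s}$ whenever $n<\omega$, $\gamma<\beta$ and $s\in\St(M)\cap V_\beta$, since $\St(M)$ is closed under concatenation. For $\gamma<\beta$, every $t_\gamma(G,\bar cd)$ is such an $s$, and is computed correctly in $M$, by Lemma~\ref{lemma:types}. Hence for all $\gamma<\beta$, all $\bar c$ in $G'$ and all $d\in G$ there is $d'\in G'$ with $(G,\bar cd)\equiv_\gamma(G,\bar cd')$. By induction on $\gamma\le\beta$, it follows that $(G',\bar c)\equiv_\gamma(G,\bar c)$ for all $\bar c$ in $G'$. In particular $(G',a)\equiv_\beta(G,a)$.

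We next find in $M$ a set $X$ and an injection $e\from X\to G$ which maps $X^\circ$ onto $G'$. If $\beta<o(M)$, then all terms are standard. So $G'$ is an $M$-set, of cardinality at most $|V_\beta|$ in $M$, and we take $X\subseteq V_\beta^M$ and a bijection $e\from X\to G'$ in $M$. If $\beta=o(M)$, choose in $M$, for each value of a closed term, one term of least rank with that value. Let $X$ be the set of chosen terms, and let $e$ be evaluation. By Fact~\ref{fact:standard}(2), a chosen term is standard exactly when its value is in $G'$.

Form in $M$ the set $Y$ of all $\langle u,v\rangle$ such that $u,v\in X$ and $e(u)$ is adjacent to $e(v)$. In both cases $B\coloneqq X^\circ$ and $C\coloneqq Y^\circ$ are subsets of $V_\beta$, and $e$ restricts to an isomorphism $H\to G'$. Let $b\coloneqq e^{-1}(a)$.
\end{proof}

\begin{pr}\label{pr:transfer}
Suppose that $\Gamma(M)=\Gamma(N)$ and $\SSy(M)\cap V_{\beta+1}=\SSy(N)\cap V_{\beta+1}$. Then every pointed graph $(G,a)$ in $M$ is $\equiv_\beta$-equivalent to a pointed graph in $N$.
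\end{pr}
\begin{proof}
We use induction on $\beta$; note that the assumptions pass to smaller ordinals.

Suppose that $\beta$ is finite, and let the first-order formula $\phi(x)$ define the $\equiv_\beta$-class of $(G,a)$. Let $\psi$ say that the relation is symmetric and $\exists x\,\phi(x)$. Satisfaction of $\psi$ and $\phi$ is absolute between a model and the metatheory. So $M\models\Con(\psi)$, hence $N\models\Con(\psi)$, and the Completeness Theorem in $N$ gives the required pointed graph.

Suppose that $\beta$ is infinite. Since $\beta\in V_{\beta+1}$, it lies in both standard systems or in neither. By Lemma~\ref{lemma:ssy} there are three cases.
\begin{enumerate}
\item[(i)] $\beta$ lies in both, and $\beta<o(N)$. The sets $B,C$ of Lemma~\ref{lemma:ls} lie in $\SSy(N)\cap V_{\beta+1}\subseteq\St(N)$. So the pointed graph $(H,b)$ which they define is in $N$.
\item[(ii)] $\beta$ lies in both, and $\beta=o(N)$. Then $N$ is non-standard. By Lemma~\ref{lemma:types}, $t_\beta(G,a)\in\SSy(M)\cap V_{\beta+1}\subseteq\SSy(N)$. By the inductive hypothesis, Lemma~\ref{lemma:saturation} applies to the class of all pointed graphs in $N$.
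\item[(iii)] $\beta$ lies in neither. Then both standard systems are included in $V_\beta$, so they are equal. Hence the models have the same height $\eta$, and are both standard or both non-standard. In the first case, a copy of $(G,a)$ in $M$ whose domain is an ordinal belongs to $\St(M)=\St(N)$. In the second case $\eta<\beta$. The inductive hypothesis gives $(H,b)\equiv_\eta(G,a)$ in $N$, and we conclude by Lemma~\ref{lemma:top}.\qedhere
\end{enumerate}
\end{proof}

\begin{thm}\label{thm:main}
Let $M,N\models\ZFA$, and let $\alpha$ be an infinite ordinal. The following are equivalent.
\begin{enumerate}
\item $M_1\equiv_\alpha N_1$.
\item $\Gamma(M)=\Gamma(N)$ and $\SSy(M)\cap V_\alpha=\SSy(N)\cap V_\alpha$.
\item For each $\beta<\alpha$, the models $M$ and $N$ contain the same pointed graphs up to $\equiv_\beta$.
\end{enumerate}
\end{thm}
\begin{proof}
Fact~\ref{fact:ahm} and Proposition~\ref{pr:recover} give $1\Rightarrow2$. Proposition~\ref{pr:transfer} gives $2\Rightarrow3$, and Proposition~\ref{pr:game} gives $3\Rightarrow1$.
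\end{proof}

\begin{co}\label{co:iso}
For $M,N\models\ZFA$, the following are equivalent.
\begin{enumerate}
\item $M_1\equiv_\infty N_1$.
\item $M_1\equiv_{o(M)+2}N_1$.
\item $\Gamma(M)=\Gamma(N)$ and $\SSy(M)=\SSy(N)$.
\end{enumerate}
If $M$ and $N$ are countable, these conditions hold if and only if $M_1\cong N_1$.
\end{co}
\begin{proof}
Only $2\Rightarrow3$ needs comment. The theorem gives $\SSy(N)\cap V_{o(M)+2}=\SSy(M)$. So $o(M)+1\notin\SSy(N)$, and $\SSy(N)\subseteq V_{o(M)+1}$ by Lemma~\ref{lemma:ssy}(2).
\end{proof}

\begin{rem}\label{rem:omega}
An $\omega$-model satisfies exactly the true consistency statements, so for $\omega$-models the clause about $\Gamma$ is redundant. In particular, if $\alpha$ is infinite and below both heights, then $M_1\equiv_\alpha N_1$ if and only if $V_\alpha^M=V_\alpha^N$.
\end{rem}

\section{Countable Models}\label{sec:countable}

We now show that Corollary~\ref{co:iso} is sharp, and determine when a countable model can be recovered from its D-graph. We need two ways of producing models. For the first, see~\cite{fortihonsell} or~\cite[Chapters~2 and~3]{aczel}: one rebuilds the universe from the pointed digraphs in $\WF$, taken up to bisimulation.

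\begin{fact}\label{fact:wf}
Every model of $\ZFC$ is isomorphic to $\WF^M$ for some $M\models\ZFA$ of the same cardinality, and $M$ is unique up to isomorphism.
\end{fact}

The second is an easy case of Scott's theorem on standard systems (see~\cite[Chapter~13]{kaye}), of which we need a uniform version. We identify subsets of $V_\omega$ with reals by a recursive coding.

\begin{lemma}\label{lemma:scott}
To each completion $T$ of $\ZFA$ and sequence of reals $w=(w_n)_{n<\omega}$ one can assign, in a Borel way, a model $M(T,w)\models T$ with domain $\omega$ and height $\omega$, whose standard system consists of the reals arithmetical in $T$ and finitely many $w_n$.
\end{lemma}
\begin{proof}
Let $z_n$ be the $n$-th Turing jump of $T\oplus w_0\oplus\dots\oplus w_n$. We build an elementary chain $(M^n)_{n<\omega}$. Take the elementary diagram of $M^{n-1}$, or $T$ if $n=0$. Add sentences saying that one new constant is a natural number exceeding each numeral, and that another contains the numeral $k$ if $k\in z_n$ and omits it otherwise. This theory is finitely satisfiable. The Henkin construction gives, uniformly, a model $M^n$ whose elementary diagram is arithmetical in $z_n$. Let $M(T,w)$ be the union of the chain.

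If $x\in M^n$, then $x^\circ$ is computable from the elementary diagram of $M^n$. Conversely, the standard system contains every $z_n$. It is closed under Turing reducibility, because convergent computations are absolute.
\end{proof}

\begin{eg}\leavevmode
\begin{enumerate}
\item \emph{Neither invariant determines the other.} Varying $w$ changes the standard system of $M(T,w)$ but not its theory. By~\cite[Corollary~4.11]{ahm} and Fact~\ref{fact:ahm}, some completions $T,T'$ of $\ZFA$ disagree on a consistency statement. If $w$ lists both, then $M(T,w)$ and $M(T',w)$ have the same standard system.

\item \emph{If there is an $\omega$-model, the bound $o(M)+2$ cannot be lowered in general.} Let $N$ be a countable $\omega$-model, and let $w$ list its reals. Adding to $\ZFA$ the true consistency statements and the negations of the false ones gives a consistent arithmetical theory, which has an arithmetical completion $T$. For $M\coloneqq M(T,w)$ we have $\Gamma(M)=\Gamma(N)$ and $\SSy(M)=V_{\omega+1}^N$. Hence $M_1\equiv_{\omega+1}N_1$, but $M_1\not\cong N_1$.

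\item \emph{The levels do not collapse.} Let $M$ be countable and $\omega\le\beta<o(M)$. Forcing over $\WF^M$ to add a Cohen subset of $|V_\beta|^+$ preserves $V_{\beta+1}$ and enlarges $V_{\beta+2}$. By Fact~\ref{fact:wf} and Remark~\ref{rem:omega}, there is $N$ with $M_1\equiv_{\beta+1}N_1$ and $M_1\not\equiv_{\beta+2}N_1$.

\item \emph{Countability is needed for isomorphism.} Given $M$, extend $\Th(M)$ to a theory $T^*$ with a constant for a non-standard natural number and a constant coding each real. All models of $T^*$ have the invariants $\Gamma(M)$ and $V_{\omega+1}$. The theory $\Th(M_1)$ is unstable, since $M_1$ embeds all finite graphs. By Shelah~\cite{shelah}, if a theory $T^*$ extends a complete unstable theory, then for each $\kappa>|T^*|+\aleph_0$ its models of size $\kappa$ have $2^\kappa$ non-isomorphic reducts to the smaller language. So for each $\kappa>2^{\aleph_0}$ there are $2^\kappa$ non-isomorphic D-graphs of size $\kappa$ with the same invariants. (Shelah's theorem is used similarly in~\cite{hamkinskikuchi}.)
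\end{enumerate}
\end{eg}

\begin{thm}\label{thm:reconstruct}
Let $M\models\ZFA$ be countable. If $M$ is standard, then $N_1\cong M_1$ implies $N\cong M$. Otherwise, $M$ has $2^{\aleph_0}$ pairwise non-isomorphic countable elementary extensions $N$ with $N_1\cong M_1$.
\end{thm}
\begin{proof}
Suppose that $M$ is standard and $N_1\cong M_1$. By Corollary~\ref{co:iso} and Lemma~\ref{lemma:ssy}, $N$ is standard and $\WF^N=\St(N)=\St(M)=\WF^M$. Apply Fact~\ref{fact:wf}.

Suppose now that $M$ has a non-standard ordinal $\delta$. Let $N$ be a countable elementary \emph{end extension} of $M$, i.e.\ one in which no set of $M$ gains elements. The standard system of either model is determined by the membership relation on its $V_{\delta+1}$, which is the same in both. So $N_1\cong M_1$ by Corollary~\ref{co:iso}.

Let $Q$ be the set of complete $1$-types over $\emptyset$ realised in such extensions. A countable model realises countably many types, so it suffices to show $|Q|=2^{\aleph_0}$. Since $Q$ is analytic, it is enough to show that it is not included in any countable set $P$ of types. For this we extend the omitting types proof of the Keisler--Morley theorem~\cite{keislermorley}, as given in~\cite[Section~2.2]{changkeisler}.

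Let $T$ be the elementary diagram of $M$, together with sentences saying that a new constant $c$ is an ordinal above each ordinal of $M$. Call a formula $\psi(y)$ with parameters in $M$ \emph{unbounded} if it holds of unboundedly many ordinals of $M$. By compactness, this is equivalent to the consistency of $T+\psi(c)$. We need a countable model of $T$ omitting the partial types
\[\set{x\in a}\cup\set{x\ne b\mid M\models b\in a}\quad(a\in M),\qquad\set{x=c}\cup p(x)\quad(p\in P).\]
By the Omitting Types Theorem, it suffices to see that none is isolated over $T$. If $\exists x\in a\;\psi(x,y)$ is unbounded then, by Replacement, so is $\psi(b,y)$ for some $b\in^M a$. This deals with the first family.

For the second, it suffices to find, for each unbounded $\psi(y,a)$, a formula $\chi(y)$ without parameters such that $\psi\land\chi$ and $\psi\land\neg\chi$ are both unbounded. We may assume $a\in\WF^M$. Indeed, by Choice the membership relation on the transitive closure of $\set a$ has a copy on an ordinal. By uniqueness of solutions, $a$ is definable from this copy and one of its points.

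Work in $M$. Let $F(\xi)$ be the least $\eta>\xi$ such that, for all $a'\in V_\xi$, if some ordinal $y\ge\xi$ satisfies $\psi(y,a')$, then some such $y$ is below $\eta$. Let $\xi_0\coloneqq0$ and $\xi_{i+1}\coloneqq F(\xi_i)$, taking suprema at limits. This sequence is definable without parameters, and for all large enough $i$ the interval $[\xi_i,\xi_{i+1})$ contains a solution of $\psi(y,a)$. Let $\chi(y)$ say that $y\in[\xi_i,\xi_{i+1})$ for some even ordinal $i$.
\end{proof}

\section{Borel Complexity}\label{sec:borel}

On the standard Borel space of models of $\ZFA$ with domain $\omega$, write $M\sim N$ iff $M_1\cong N_1$. We compare $\sim$ with the first two Friedman--Stanley jumps of equality~\cite{friedmanstanley}. Two sequences of reals are $=^+$-equivalent iff they have the same range. Two double sequences of reals $w,w'$ are $=^{++}$-equivalent iff $[w]=[w']$, where
\[[w]\coloneqq\set[\big]{\set{w_{mn}\mid n<\omega}\mid m<\omega}.\]
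Both relations are Borel reducible to isomorphism of countable graphs.

Standard systems may have large rank, so one might expect $\sim$ to lie above $=^{++}$. What prevents this is the Axiom of Choice inside the models. Part~1 below is analogous to results of Marker~\cite{marker} and of Coskey and Kossak~\cite[Theorem~4.2]{coskeykossak}. Part~2 uses a generic family due to Monro~\cite{monro}, whose relevance to $=^{++}$ was discovered by Shani~\cite{shani}.

\begin{thm}\label{thm:borel}\leavevmode
\begin{enumerate}
\item On models of height $\omega$, the relation $\sim$ is Borel bireducible with $=^+$.
\item The relation $=^{++}$ is not Borel reducible to $\sim$. In particular, $\sim$ is not Borel complete.
\end{enumerate}
\end{thm}
\begin{proof}
By Corollary~\ref{co:iso}, the map $M\mapsto(\Gamma(M)\oplus k^\circ)_{k\in M}$ reduces $\sim$ to $=^+$ on models of height $\omega$. Conversely, fix a completion $T$ of $\ZFA$. Each relation `$r_0$ is arithmetical in $T\oplus r_1\oplus\dots\oplus r_n$' is Borel with countable sections, hence meagre. By the Kuratowski--Mycielski Theorem~\cite[Theorem~19.1]{kechris}, there is a Cantor set $P$ of reals none of which is arithmetical in $T$ and finitely many of the others. For $w\in P^\omega$, the standard system of $M(T,w)$ depends only on the range of $w$, and meets $P$ in that range. So $w\mapsto M(T,w)$ is a reduction, and part~1 follows.

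For part~2, suppose that $f$ is a Borel reduction of $=^{++}$ to $\sim$. This is a $\mathbf\Pi^1_2$ statement, so it persists in generic extensions by Shoenfield absoluteness. In each of them, by Corollary~\ref{co:iso}, the pair $(\Gamma(f(w)),\SSy(f(w)))$ depends only on $[w]$, and determines $[w]$. We call it the \emph{invariant} of $[w]$. Its computation from $w$ is absolute.

Add Cohen-generic $x=(x_n)_{n<\omega}\in(2^\omega)^\omega$ and $y\in2^{\omega\times\omega}$ to the universe $V$, using finite conditions. Let
\[Y_m\coloneqq\set{x_n\mid y(m,n)=1},\qquad B\coloneqq\set{Y_m\mid m<\omega},\qquad A\coloneqq\bigcup B.\]
By genericity the $x_n$ are distinct and all lie in $A$, and the $Y_m$ have pairwise infinite symmetric differences. In $V[x,y]$, let $M\coloneqq f(w)$ for some $w$ with $[w]=B$, and let $(\Gamma,\mathcal S)$ be the invariant of $B$. Below, `definable' means definable in $V[x,y]$, where $B$ and elements of $V$ are always allowed as parameters. Thus $\Gamma$ and $\mathcal S$ are definable. Say that $Z,Z'\in B$ \emph{agree on} a finite tuple $\bar a$ from $A$ if they contain the same entries of $\bar a$.

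\medskip\noindent\emph{Claim 1.} Let $\bar Z$ and $\bar Z'$ each be a $k$-tuple of distinct elements of $B$, such that $Z_j$ and $Z_j'$ agree on $\bar a$ for all $j$. Then $\bar Z$ and $\bar Z'$ have the same properties definable from $\bar a$.

Write $\bar a=(x_n)_{n\in u}$, $Z_j=Y_{m_j}$ and $Z_j'=Y_{m_j'}$. Suppose that a condition $p$ in the generic filter forces $\phi(\bar Z)\land\neg\phi(\bar Z')$, using the canonical names. Let $l$ exceed all indices occurring in $p$, in $u$, and among the $m_j,m_j'$. Permute the indices $m$ so that each $m_j$ goes to $m_j'$ and every other $m<l$ goes above $l$. Permute the indices $n$ so that $u$ is fixed pointwise and every other $n<l$ goes above $l$. The induced automorphism fixes the names for $B$ and $\bar a$, and sends $p$ to a condition $p'$ forcing $\phi(\bar Z')$. The conditions $p$ and $p'$ overlap only in digits of $x_n$ and entries $y(m_j',n)$ with $n\in u$. They coincide there, because $y(m_j,n)=y(m_j',n)$ for $n\in u$. So they are compatible, a contradiction.

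\medskip\noindent\emph{Claim 2.} Each $s\in\mathcal S$ is definable from finitely many elements of $A\cup B$.

Force over $V[x,y]$ with finite sequences from $A\cup B$, adding a surjection $h\from\omega\to A\cup B$. Listing $B$ and each of its members in order of first appearance in $h$ gives $w_h$ with $[w_h]=B$. So it is forced that $\SSy(f(w_h))=\mathcal S$. Hence there are a condition $q$ and $k\in\omega$ such that $q$ forces $k^\circ$, computed in $f(w_h)$, to equal $s$. This defines $s$ from $q$.

\medskip\noindent\emph{Claim 3.} Each $s\in\mathcal S$ is definable from finitely many elements of $A$.

Let $s=\tau(\bar a,\bar Z,Y)$, where $\tau$ is a definable function, $\bar a$ is from $A$, and $\bar Z,Y$ are distinct elements of $B$. By Claim~2 and induction, it suffices to eliminate $Y$. Let $J$ be the set of elements of $B$ outside $\bar Z$ which agree with $Y$ on $\bar a$. It is definable from $\bar a,\bar Z$, and infinite by genericity. By Claim~1, $s(Y')\coloneqq\tau(\bar a,\bar Z,Y')$ lies in $\mathcal S$ for every $Y'\in J$. If $s(Y')$ does not depend on $Y'\in J$, then $s$ is definable from $\bar a,\bar Z$, as required.

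Otherwise, there is $\xi<o(M)$ such that $s(Y')\cap V_\xi\ne s(Y'')\cap V_\xi$ for some $Y',Y''\in J$. By Claim~1, this then holds for all distinct $Y',Y''\in J$. These intersections belong to $V_{\xi+1}^M$. By Choice in $M$, that set carries a strict linear order ${\prec}\in\St(M)\subseteq\mathcal S$. By Claim~2, $\prec$ is definable from some tuples $\bar a^*,\bar Z^*$ extending $\bar a,\bar Z$. As $J$ is infinite, it has distinct elements $Y',Y''$ outside $\bar Z^*$ which agree on $\bar a^*$. Claim~1, applied to $\bar Z^*Y'Y''$ and $\bar Z^*Y''Y'$, gives
\[s(Y')\cap V_\xi\prec s(Y'')\cap V_\xi\iff s(Y'')\cap V_\xi\prec s(Y')\cap V_\xi.\]
This is impossible, and Claim~3 is proved.

\medskip
Now view $V[x,y]$ as an extension of $V[x]$. Any two conditions for $y$ can be made compatible by permuting the indices $m$, which fixes the name for $B$. Therefore, a set included in $V[x]$ and definable from elements of $V[x]$ belongs to $V[x]$. Since $\mathcal S$ is transitive, Claim~3 and $\in$-induction give $\mathcal S\subseteq V[x]$. Hence $\mathcal S\in V[x]$, and likewise $\Gamma\in V[x]$.

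So some finite part $p$ of $y$ forces over $V[x]$ that the invariant of the generic family is $(\Gamma,\mathcal S)$. Change one entry of $y$ outside $p$. The result is again generic over $V[x]$, and generates the same extension. Its family $B'$ has the same invariant as $B$, so $B'=B$. But $B'$ contains a set which differs from some $Y_m$ in exactly one element, and $B$ does not.
\end{proof}

\paragraph{Problems}
Theorem~\ref{thm:borel} gives the exact complexity of $\sim$ if there are no $\omega$-models, but only bounds otherwise. We have not settled the following.
\begin{enumerate}
\item Suppose that there is an $\omega$-model of $\ZFA$. Is $\sim$ Borel reducible to $=^+$?
\item Find the analogue of Theorem~\ref{thm:main} for models without Choice. Can isomorphism of their D-graphs be Borel complete?
\end{enumerate}

\end{document}
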